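\documentclass[12pt]{article}
\usepackage{a4wide, amsmath, amsthm, amssymb, mathptmx}

\theoremstyle{plain}
\newtheorem{Theorem}{\sc Theorem}[section]
\newtheorem{Proposition}[Theorem]{\sc Proposition}
\newtheorem{Lemma}[Theorem]{\sc Lemma}
\newtheorem{Corollary}[Theorem]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cHom}{\mathcal{H}om}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{A short proof of the product formula\\
for the S-fundamental group scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Langer proved that the S-fundamental group scheme commutes with
products of complete varieties. We give a short algebraic proof, which
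is the same in all characteristics. For two curves the theorem comes
down to computing one degree by Riemann--Roch, and the general case
follows by interchanging the factors. The proof needs no boundedness
theorem, Frobenius morphism, theta function or transcendental argument.
\end{abstract}

\section*{Introduction}

Fix an algebraically closed field $k$ and a complete, connected, reduced
$k$-scheme $X$ with a closed point $x$. The \emph{numerically flat}
bundles on $X$ are the nef vector bundles with nef dual. With the fiber
at $x$ as a fiber functor they form a neutral Tannaka category, whose
group is the \emph{S-fundamental group scheme} $\pi_1^S(X,x)$. It was
introduced for curves in \cite{BPS}, and in general by Langer \cite{La1}
and, independently, by Mehta. Its pro-finite completion is the
fundamental group scheme of Nori \cite{No}.

Nori conjectured that his group scheme commutes with products of
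complete varieties, and Mehta and Subramanian \cite{MS} confirmed this.
The stronger statement for $\pi_1^S$ is the main theorem of \cite{La2}.
The difficulty lies in showing that the direct image on $X$ of a
numerically flat bundle on $X\times Y$ is numerically flat and has the
expected fibers. Langer obtains local freeness from Faltings's
cohomological criterion for semistability, determinant line bundles and
an induction on ample divisors. He then obtains numerical flatness in
positive characteristic by applying his boundedness theorem for
semistable sheaves to Frobenius pull-backs. Characteristic zero is
treated separately, through topological fundamental groups and the
Lefschetz principle (see also \cite[Remark 4.4]{La2}). Recently Li and
Tian \cite{LT} gave general Tannakian criteria for a product formula and
extended Langer's theorem to arbitrary base fields.

In this note we prove Langer's theorem, for all complete connected
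reduced schemes, without any of these tools. Suppose first that $X$ and
$Y$ are curves and $E$ is numerically flat on $X\times Y$. Twist $E$ by
a divisor of large degree on $Y$. The direct image $V$ of the twist is
automatically a vector bundle. Evaluation at sufficiently many points of
$Y$ embeds $V$ in a numerically flat bundle, while Riemann--Roch and
Kleiman's theorem on nef divisors give $\deg V\ge 0$. So $V$ is
numerically flat, and the direct image of $E$ is the kernel of a map of
numerically flat bundles. This settles the case of two curves. Now the
assertion about direct images can be tested on curves mapping to $X$,
and it is equivalent to an assertion symmetric in $X$ and $Y$. Hence the
two curves can be replaced, one after the other, by arbitrary factors.

The formal steps have earlier sources. The splitting at the end of the
proof is Nori's \cite[Chapter IV, Lemma 8]{No}. Both constructions in
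Lemma \ref{symmetry} come from \cite[Section 4]{La2}, where the factors
are also interchanged in order to pass from normal projective varieties
to complete ones. A general form of this symmetry is in \cite{LT}. Lemma
\ref{subsheaf} is a standard observation, applied to other direct images
in the appendix to \cite{PZ}, and twisting by a divisor is the usual way
to compute cohomology in a family of curves. What is new, as far as we
know, is the proof of Proposition \ref{curves} and the reduction of the
whole theorem to it.

Sections 1 and 2 contain general facts that do not involve the product
formula. The proof occupies Sections 3 and 4. No result of \cite{La2} or
\cite{LT} is assumed.

\section{Preliminaries}

Throughout, $k$ is algebraically closed of any characteristic, and $X$
and $Y$ are complete, connected, reduced $k$-schemes. Then $X\times Y$
has the same properties. A \emph{point} is a closed point, and a
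\emph{curve} is a smooth connected projective curve.

We write $p$ and $q$ for the projections of $X\times Y$ to $X$ and $Y$,
and we put $A\boxtimes B=p^*A\otimes q^*B$. The restrictions of a sheaf
$F$ to $\{x\}\times Y$ and $X\times\{y\}$ are denoted by $F_x$ and
$F_y$.

\subsection{Joining points by curves}\label{joining}

Two distinct points of a complete variety lie on an irreducible closed
subvariety of dimension one \cite[Section 6, Lemma]{Mu}. Normalizing it,
and using that $X$ is connected, we get the following principle: a
function on the points of $X$ is constant as soon as it is constant on
the image of every morphism from a curve to $X$.

\subsection{Numerical flatness}

A vector bundle $E$ is nef if the line bundle $\cO_{\PP(E)}(1)$ is nef.
A standard reformulation of the definition says that $E$ is numerically
flat exactly when $f^*E$ is semistable of degree $0$ for every morphism
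$f:C\to X$ from a curve (see \cite[Section 1]{La1}). In other words,
$f^*E$ has degree $0$ and no subsheaf of positive degree. We allow
$E=0$. Numerical flatness is preserved by pull-backs, duals and finite
direct sums.

\begin{Lemma}\label{subsheaf}
Let $N$ be a numerically flat bundle on a curve $X$ and let $V\subset N$
be a coherent subsheaf with $\deg V\ge 0$. Then $V$ is numerically flat.
\end{Lemma}

\begin{proof}
The sheaf $V$ is locally free, and $\deg V=0$ because $N$ is semistable
of degree $0$. Let $f:C\to X$ be a morphism from a curve. If $f$ is
constant then $f^*V$ is trivial. Otherwise $f$ is flat, so
$f^*V\subset f^*N$. Thus $f^*V$ has degree $0$ and no subsheaf of
positive degree.
\end{proof}

Kleiman's theorem \cite[Chapter III, \S 2, Theorem 1]{Kl} states that a
nef divisor class $\xi$ on an $n$-dimensional projective variety
satisfies $\xi^n\ge 0$. We use it in the following form.

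\begin{Lemma}\label{RR}
Let $E$ be a numerically flat bundle of rank $r>0$ on a smooth
projective surface $S$. Then $\chi(S,E\otimes L)\ge r\chi(S,L)$ for
every line bundle $L$.
\end{Lemma}

\begin{proof}
The class $c_1(E)$ is numerically trivial, so the Riemann--Roch formula
\cite[Appendix A, Theorem 4.1]{Ha} reads
$\chi(S,E\otimes L)=r\chi(S,L)-c_2(E)$. The nef class
$\xi=c_1(\cO_{\PP(E)}(1))$ on the $(r+1)$-dimensional variety $\PP(E)$
satisfies
\[
0\le \xi^{r+1}=c_1(E)^2-c_2(E)=-c_2(E),
\]
by Kleiman's theorem and the relation defining Chern classes
\cite[Appendix A, \S 3]{Ha}.
\end{proof}

\subsection{Grauert's theorem}

Let $F$ be a vector bundle on $X\times Y$ such that $h^i(Y,F_x)$ does
not depend on the point $x$. Then $R^ip_*F$ is locally free and the
natural map $R^ip_*F\otimes k(x)\to H^i(Y,F_x)$ is bijective for every
$x$. For a reduced connected base this is
\cite[Section 5, Corollary 2]{Mu}. (By semicontinuity, it is enough to
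check the hypothesis at closed points.)

\section{The S-fundamental group scheme}

The definition of $\pi_1^S(X,x)$ rests on the fact that numerically flat
bundles are closed under tensor products and form an abelian category
(see \cite[Section 6]{La1}). We recall the second property, which goes
back to Nori, in the precise form needed below.

\begin{Lemma}\label{abelian}
Let $\varphi:E\to F$ be a homomorphism of numerically flat bundles on
$X$. Then its kernel, image and cokernel are numerically flat bundles,
and their formation commutes with every pull-back.
\end{Lemma}

\begin{proof}
Let $f:C\to X$ be a morphism from a curve. The image of $f^*\varphi$ has
degree $\ge 0$, and its saturation in $f^*F$ has degree $\le 0$. So the
image is a subbundle of degree $0$. It follows that $f^*\varphi$ has
constant rank, and that its kernel, image and cokernel are semistable
bundles of degree $0$. By \ref{joining}, $\varphi$ has constant rank. As
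$X$ is reduced, the kernel, image and cokernel of $\varphi$ are locally
free and commute with pull-backs. By the above they are numerically
flat.
\end{proof}

From Tannakian theory we need one criterion
\cite[Proposition 2.21 (b)]{DM}. A homomorphism $G\to H$ of affine
$k$-group schemes is a closed immersion if and only if every finite
dimensional representation of $G$ is isomorphic to a subquotient of the
restriction of a finite dimensional representation of $H$.

\section{Direct images on a product of two curves}

\begin{Definition}
A coherent sheaf $F$ on $X\times Y$ is \emph{good} if $p_*F$ is a
numerically flat bundle and the base change map
$p_*F\otimes k(x)\to H^0(Y,F_x)$ is bijective for every point $x\in X$.
The ordered pair $(X,Y)$ is \emph{good} if every numerically flat bundle
on $X\times Y$ is good.
\end{Definition}

In the next lemma $X$ and $Y$ are still arbitrary.

\begin{Lemma}\label{kernel}
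Let $0\to E\to F\to G$ be an exact sequence of coherent sheaves on
$X\times Y$ which stays exact on each $\{x\}\times Y$. If $F$ and $G$
are good then so is $E$.
\end{Lemma}

\begin{proof}
We have $p_*E=\ker(p_*F\to p_*G)$. By Lemma \ref{abelian} this is a
numerically flat bundle, with fiber
$\ker(p_*F\otimes k(x)\to p_*G\otimes k(x))$ at $x$. The base change
maps identify this fiber with
$\ker(H^0(Y,F_x)\to H^0(Y,G_x))=H^0(Y,E_x)$.
\end{proof}

\begin{Proposition}\label{curves}
If $X$ and $Y$ are curves then $(X,Y)$ is good.
\end{Proposition}

\begin{proof}
Let $E$ be a numerically flat bundle of rank $r>0$ on $X\times Y$.
Choose reduced effective divisors $D$ and $T$ on $Y$ with
\[
\deg\omega_Y<\deg D<\deg T,
\]
and put $F=E\otimes q^*\cO_Y(D)$.

For $Z=D$ or $Z=T$, the sheaf $F|_{X\times Z}$ on $X\times Y$ is good.
Indeed, its direct image is
$\bigoplus_{y\in Z}F_y\simeq\bigoplus_{y\in Z}E_y$, and both sides of
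its base change map are the sum of the fibers of $F$ at the points
$(x,y)$ with $y\in Z$. The sequence
\[
0\to E\to F\to F|_{X\times D}\to 0
\]
stays exact on each $\{x\}\times Y$. So by Lemma \ref{kernel} it
suffices to show that $F$ is good.

Each $E_x$ is semistable of degree $0$, and therefore
\begin{align*}
H^1(Y,F_x)&=\Hom(E_x,\omega_Y(-D))^*=0,\\
H^0(Y,F_x(-T))&=\Hom(\cO_Y(T-D),E_x)=0.
\end{align*}
The first vanishing gives $h^0(Y,F_x)=r\chi(\cO_Y(D))$ for all $x$. By
Grauert's theorem $R^1p_*F=0$, the sheaf $V=p_*F$ is locally free of
rank $r\chi(\cO_Y(D))$, and the base change maps for $F$ are bijective.
The second vanishing gives $p_*(F\otimes q^*\cO_Y(-T))=0$. Hence
restriction to $X\times T$ embeds $V$ in the numerically flat bundle
$p_*(F|_{X\times T})$.

Finally, Lemma \ref{RR} and the K\"unneth formula for coherent
cohomology give
\[
\chi(X,V)=\chi(X\times Y,F)\ge r\chi(\cO_Y(D))\,\chi(\cO_X)
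=\rk V\cdot\chi(\cO_X).
\]
By Riemann--Roch on $X$ this says that $\deg V\ge 0$. So $V$ is
numerically flat by Lemma \ref{subsheaf}, and $F$ is good.
\end{proof}

\begin{Remark}
Only the last inequality uses more than the numerical flatness of the
restrictions $E_x$ and $E_y$, and some such input is necessary. The
Poincar\'e bundle $P$ on the square of an elliptic curve has degree $0$
on all fibers of both projections, but $h^0(P_x)$ jumps at the origin.
Here $\chi(P)=-1<0=\chi(\cO)$.
\end{Remark}

\section{The product formula}

For varieties the following is \cite[Theorem 4.1]{La2}.

\begin{Theorem}\label{product}
Let $X$ and $Y$ be complete, connected, reduced schemes over an
algebraically closed field $k$, with points $x_0\in X$ and $y_0\in Y$.
Then the projections induce an isomorphism
\[
\rho:\pi_1^S(X\times_k Y,(x_0,y_0))\longrightarrow
\pi_1^S(X,x_0)\times_k\pi_1^S(Y,y_0).
\]
\end{Theorem}

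We need two lemmas. The first allows us to change the first member of a
good pair, and the second allows us to interchange the members.

\begin{Lemma}\label{test}
If $(C,Y)$ is good for every curve $C$ then $(X,Y)$ is good for every
$X$.
\end{Lemma}

\begin{proof}
Let $E$ be numerically flat on $X\times Y$. For a morphism $f:C\to X$
from a curve, let $W_f$ be the direct image on $C$ of
$(f\times\id_Y)^*E$. By assumption $W_f$ is a numerically flat bundle
with fiber $H^0(Y,E_{f(c)})$ at $c\in C$. So the function
$x\mapsto h^0(Y,E_x)$ is constant on $f(C)$, and by \ref{joining} it is
constant on $X$. By Grauert's theorem $p_*E$ is locally free and the
base change maps for $E$ are bijective.

The natural map of vector bundles $f^*p_*E\to W_f$ is now an
isomorphism, since on the fibers at $c$ it is the identity of
$H^0(Y,E_{f(c)})$. Thus $f^*p_*E$ is semistable of degree $0$ for every
$f$, that is, $p_*E$ is numerically flat.
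\end{proof}

\begin{Lemma}\label{symmetry}
The pair $(X,Y)$ is good if and only if every numerically flat bundle on
$X\times Y$ is a quotient of $A\boxtimes B$ for some numerically flat
bundles $A$ on $X$ and $B$ on $Y$. In particular, $(X,Y)$ is good if and
only if $(Y,X)$ is good.
\end{Lemma}

\begin{proof}
Let $E$ be numerically flat on $X\times Y$. Suppose that $(X,Y)$ is
good. Choose a point $x\in X$ and put $B=E_x$ and $A=p_*\cHom(q^*B,E)$.
The bundle $\cHom(q^*B,E)$ is numerically flat, hence good. So $A$ is
numerically flat and $A\otimes k(x)=\Hom(B,B)$. The evaluation map
$A\boxtimes B\to E$ restricts on $\{x\}\times Y$ to the surjection
$\Hom(B,B)\otimes_k B\to B$. Its cokernel is locally free by Lemma
\ref{abelian} and vanishes on $\{x\}\times Y$, so it is zero.

Conversely, suppose that the condition on quotients holds. By duality,
every numerically flat bundle on $X\times Y$ embeds in some
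$A\boxtimes B$. Applying this to $E$, and then to the cokernel of the
embedding (which is numerically flat by Lemma \ref{abelian}), we get an
exact sequence
\[
0\to E\to A_0\boxtimes B_0\to A_1\boxtimes B_1
\]
with all $A_i$ and $B_i$ numerically flat. By Lemma \ref{abelian} it
stays exact on each $\{x\}\times Y$. The bundles $A_i\boxtimes B_i$ are
good, because $p_*(A_i\boxtimes B_i)=A_i\otimes_k H^0(Y,B_i)$. So $E$ is
good by Lemma \ref{kernel}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{product}]
Let $C$ be a curve. By Proposition \ref{curves}, $(C',C)$ is good for
every curve $C'$. Hence $(Y,C)$ is good by Lemma \ref{test}, and $(C,Y)$
is good by Lemma \ref{symmetry}. Since $C$ was arbitrary, a second
application of Lemma \ref{test} shows that $(X,Y)$ is good.

By Lemma \ref{symmetry}, every numerically flat bundle on $X\times Y$ is
therefore a quotient of some $A\boxtimes B$. The representation
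corresponding to $A\boxtimes B$ is the restriction along $\rho$ of the
external tensor product of the representations corresponding to $A$ and
$B$. By the criterion recalled in Section 2, $\rho$ is a closed
immersion.

Let $i:X\to X\times Y$ and $j:Y\to X\times Y$ be given by $i(x)=(x,y_0)$
and $j(y)=(x_0,y)$. The maps $pi$ and $qj$ are identities. The maps $qi$
and $pj$ are constant, so they induce trivial homomorphisms. Hence the
morphism of schemes $(g,h)\mapsto i_*(g)\,j_*(h)$ is a section of
$\rho$. A closed immersion which has a section is an isomorphism.
\end{proof}

Along the way we have proved the following statement on direct images
(cf.\ \cite[Lemma 4.2 and Corollary 4.6]{La2}).

\begin{Corollary}
Let $X$ and $Y$ be as in Theorem \ref{product}. For every numerically
flat bundle $E$ on $X\times Y$, the sheaf $p_*E$ is a numerically flat
bundle whose fiber at a point $x$ is $H^0(Y,E_x)$.
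\end{Corollary}

\end{document}
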